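# Distribution-Free Testing of Intersections of Halfspaces

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how many random labeled examples are needed to test whether a function on $\mathbb R^d$ is an intersection of $k$ halfspaces, when the examples come from an unknown distribution. For constant distance $\epsilon$, the known bounds were $\Omega(dk/\log(dk))$ (Blais, Ferreira Pinto Jr. & Harms, STOC 2021) and $O(dk\log k)$. They left open whether testing is cheaper than learning. We show that the answer depends on the dimension, and that each of the two bounds is attained.

For all $d\ge 8$, all $k\ge2$, and all sufficiently small $\epsilon$, the sample complexity is $\Theta\big(\frac{dk}{\epsilon}\log\frac k\epsilon\big)$. Checking the sample for consistency is therefore optimal. When $\log(1/\epsilon)\gg\log k$, testing needs more examples than improper PAC learning.

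For $d\in\{2,3\}$ and small constant $\epsilon$, the sample complexity is $\Theta(k/\log k)$, whereas learning needs $\Theta(k)$. We also show that $\Omega(k)$ examples are necessary in dimension 4, so $o(k)$ examples suffice exactly when $d\le3$.

## 1 Introduction

This paper asks how much data it takes to check a model before fitting it. The model is a convex polyhedron with $k$ facets, and the data are labeled points from an unknown source. Here are two situations where the question arises:

1. Manufactured parts have been measured and marked "pass" or "fail", and we want to know whether $k$ linear tolerances explain the marks.
2. We plan to train an AND of $k$ threshold units, and want to know whether it can fit the data before paying for a full training set.

Such a check is most useful when it costs less than finding the model. Deciding when this is possible is the *testing vs. learning* question of Goldreich, Goldwasser & Ron [GGR98].

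The cost of learning is known. Intersections of $k\ge2$ halfspaces have VC dimension $\Theta(k)$ for $d\in\{2,3\}$ [BEHW89, DG95] and $\Theta(dk\log k)$ for $d\ge4$ [CMK19], and PAC learning takes $\Theta(\mathsf{VC}/\epsilon)$ examples [Han16]. For testing, the closest work is [BFH21], which proves a lower bound of $\Omega\big(\frac{dk}{\epsilon\log(dk)}\big)$. The case of a single halfspace was recently settled at $\Theta(d/\epsilon)$ [CFH+26]. To our knowledge, the dependence on $k$ had not been determined in any dimension $d\ge2$.

**The Model.** Let $\mathcal H_{d,k}$ be the class of indicator functions of intersections of $k$ closed halfspaces in $\mathbb R^d$. A tester receives independent examples $(x,f(x))$ with $x\sim\mu$, where both $f$ and $\mu$ are unknown. With probability at least $2/3$, it must

1. accept if $f\in\mathcal H_{d,k}$; and
2. reject if $\mathbb P_{x\sim\mu}[f(x)\ne h(x)]\ge\epsilon$ for every $h\in\mathcal H_{d,k}$.

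We write $m(d,k,\epsilon)$ for the least number of examples for which a tester exists. Running time is not restricted.

**Results and Organization.** Part I proves lower bounds in four or more dimensions. Part II gives a tester that beats learning in two and three dimensions. Table 1 summarizes both.

| Dimension | Learning | Previous lower bound for testing | Testing (this paper) |
|---|---|---|---|
| $d=2,3$ (constant $\epsilon$) | $\Theta(k)$ | $\Omega(k/\log k)$ | $\Theta(k/\log k)$ |
| $4\le d\le7$ | $\Theta(\frac k\epsilon\log k)$ | $\Omega(\frac{k}{\epsilon\log k})$ | $\Omega(\frac k\epsilon\log\frac1\epsilon)$, $O(\frac k\epsilon\log\frac k\epsilon)$ |
| $d\ge8$ | $\Theta(\frac{dk}\epsilon\log k)$ | $\Omega(\frac{dk}{\epsilon\log(dk)})$ | $\Theta(\frac{dk}\epsilon\log\frac k\epsilon)$ |

*Table 1: Sample complexity for $k\ge2$ and sufficiently small $\epsilon$.*

### 1.1 Part I: Four or More Dimensions

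#### 1.1.1 Results

The *consistency tester* accepts whenever some member of the class agrees with all of its examples. Our first theorem shows that for $d\ge8$ no tester improves on it, even with two-sided error.

**Theorem 1.1.** *Let $k\ge2$ and $0<\epsilon\le10^{-7}$. With absolute implied constants,*

1. *if $d\ge4$, then $m(d,k,\epsilon)=\Omega\big(\frac{dk}\epsilon\log\frac1\epsilon\big)$;*
2. *if $d\ge8$, then $m(d,k,\epsilon)=\Theta\big(\frac{dk}\epsilon\log\frac k\epsilon\big)$.*

For fixed $d\ge 8$ and $\epsilon$, this improves the previous lower bound by a factor of $\log^2k$. The factor $\log(1/\epsilon)$, which is absent for one halfspace, is already necessary for two.

#### 1.1.2 Proof Overview

We encode a formula with two literals per clause as a labeled point set. Half of the halfspaces store the "left" variables, and the other half store the "right" variables. Each clause becomes a negative point, which is excluded when one of its literals is true. Additional points ensure that any $k$ halfspaces with few errors describe an assignment that satisfies most clauses.

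The halfspaces can store either $\Omega(dk\log k)$ bits or $\Omega(dk)$ variables over a large alphabet. We use the bits to encode random parity equations. A small sample reveals only a forest of equations, which says nothing about satisfiability. We use the large alphabets to stretch each clause into a chain of about $1/\epsilon$ implications. Deciding whether a chain is missing a link is a coupon collector problem, and this gives the factor $\log(1/\epsilon)$.

### 1.2 Part II: Two and Three Dimensions

#### 1.2.1 Results

**Theorem 1.2.** *For every $\epsilon\in(0,1)$ there is a constant $C_\epsilon$ such that $m(d,k,\epsilon)\le C_\epsilon\,k/\log k$ for all $k\ge2$ and $d\in\{2,3\}$.*

For small constant $\epsilon$, this matches the lower bound of [BFH21].

#### 1.2.2 Proof Overview

A natural tester draws $n=O(k/\epsilon^2)$ examples and counts the halfspaces needed to separate the negative ones from the positive ones. We predict the expectation of this count from only $O(n/\log k)$ examples. There are two obstacles.

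First, the count is the optimum of a global covering problem. Using the planarity of three-dimensional convex hulls, we approximate it by a weighted count of constant-size tuples whose surroundings contain no other examples. Counts of this kind can be extrapolated to a larger sample.

Second, extrapolation uses large coefficients, and one example can alter the whole hull. To control the variance, we use a preliminary sample to divide space into random clusters of small mass, whose contributions are independent.

### 1.3 Discussion and Open Problems

**Related work.** Testing beats learning for juntas and monotone functions [BFH21], and by a logarithmic factor for functions of bounded support [GR16, FH26]. The last result rests on estimators for unseen elements [VV11, WY19]. Our extrapolation lemma is a variant of the smoothed Good–Toulmin estimator [GT56, OSW16], applied to configurations in the sense of Clarkson & Shor [CS89]. Planar separators were used for hitting sets of halfspaces in $\mathbb R^3$ by [MR10], and local partitions of planar graphs come from [HKNO09].

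In Part I, the dyadic rectangles and the exponential map from boxes to points come from lower bounds for $\epsilon$-nets and VC dimension [PT13, KMP16, CMK19]. Those constructions show that halfspaces can realize many labelings. Testing also requires control over which labelings they cannot approximate, which Lemma 3.3 provides. The forest argument goes back to [GR02], and coupon collector arguments appear in lower bounds for proper learning [BHMZ20].

**Questions.** We do not obtain tight bounds for $4\le d\le7$ when $\epsilon\ge k^{-o(1)}$; a gap of up to $\log k$ remains there. We also do not determine the dependence on $\epsilon$ for $d\in\{2,3\}$, and our constant $C_\epsilon$ is very large. Can it be made polynomial in $1/\epsilon$?

## 2 Preliminaries

### 2.1 General Notation

Logarithms are natural unless marked otherwise. Points labeled 1 are *positive* and points labeled 0 are *negative*. A closed halfspace is a set $\{x:\langle w,x\rangle\ge\theta\}$, where $w=0$ is allowed. A *Poisson sample of rate $n$* consists of $\mathsf{Poi}(n)$ independent examples.

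### 2.2 Standard Tools

**Fact 2.1** ([BEHW89, Tal94]).

1. *Suppose a class induces at most $\Pi$ labelings on any $2m$ points, and $m\ge8/\epsilon$. The probability that some member with error at least $\epsilon$ agrees with $m$ random examples is at most $2\Pi\cdot2^{-\epsilon m/2}$.*
2. *For a class of VC dimension at most $v$, $O(v/\epsilon^2)$ examples suffice for all empirical errors to be within $\epsilon$ of the true errors, with probability at least $1-e^{-v}$.*

The class $\mathcal H_{d,k}$ induces at most $(2em/(d+1))^{(d+1)k}$ labelings on $2m>d$ points. So the consistency tester gives, for $k\ge2$ and every $d$,

$$m(d,k,\epsilon)=O\Big(\frac{dk}\epsilon\log\frac k\epsilon\Big).\tag{1}$$

**Fact 2.2** ([LT80]). *For every $t\ge1$, a planar graph on $N$ nodes has $O(N/\sqrt t)$ nodes whose removal leaves components of size at most $t$.*

The next lemma is a form of the partition oracle of [HKNO09]. Appendix A proves the version stated here.

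**Lemma 2.3.** *For every $\gamma>0$ there are an integer $r$ and a randomized rule that partitions any planar graph $G$ of maximum degree at most 3 into connected parts of size at most $r$, such that:*

1. *the expected number of edges between parts is at most $\gamma|V(G)|$;*
2. *the law of the part containing a node $v$ depends only on the ball of radius $r$ around $v$.*

## 3 Part I: Four or More Dimensions

### 3.1 Selectors

Fix $\ell\in\{1,2\}$ and an integer $q\ge1$. A *box* is a pair $I=(a,b)\in\mathbb Z^\ell\times\mathbb Z^\ell$, representing the possibly empty set $\prod_j[a_j,b_j]$. Its *thickening* is $I^+=(a-\vec1,b+\vec1)$. A *site* is a point whose coordinates are all $2 \bmod 4$.

A *cell* is a box with nonempty interior whose corners have nonnegative coordinates divisible by 4. Its *sides* are its $2\ell$ faces, viewed as degenerate boxes. A *variable* is a cell divided along the first axis into *slots* $0,\dots,q$, bounded by multiples of 4 denoted $x_0<\dots<x_{q+1}$. The *walls* of a cell are its sides together with any dividers between slots. The thickening of a wall contains no site.

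**Definition 3.1 (Selector).** A selector of width $\kappa$ consists of $t$ *layers*. Each layer is a family of $\kappa$ cells with disjoint interiors, some of which are variables. We require that, for every assignment of values in $\{0,\dots,q\}$ to the variables, there are $\kappa$ sites such that every cell contains one of them, and every variable contains one in its assigned slot.

**Lemma 3.2.** *Selectors of width $\kappa$ exist in the following cases:*

1. *$\ell=t=1$ and $q$ is arbitrary, with $\kappa$ variables;*
2. *$\ell=2$, $q=1$, and $2\le2^t\le\kappa$, with $2^{t-1}$ variables in each layer.*

*Proof.* In the first case, take $\kappa$ disjoint intervals.

In the second case, first suppose $\kappa=2^t$. Consider the sites $(4X+2,4Y+2)$, where $X=X_1\dots X_t$ and $Y=Y_1\dots Y_t$ are written in binary, most significant digit first. The cells of layer $j$ are the dyadic rectangles obtained by fixing
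$$(X_1,\dots,X_{j-1};\ Y_1,\dots,Y_{t-j+1}).$$
A cell is a variable if $Y_{t-j+1}=0$, and its slots are given by $X_j$. Write its assigned value as $z_j(X_1,\dots,X_{j-1};Y_1,\dots,Y_{t-j})$.

For each $Y$, define one site recursively by
$$X_j=Y_{t-j+1}\oplus z_j(X_1,\dots,X_{j-1};Y_1,\dots,Y_{t-j}).$$
These sites occupy distinct cells of layer 1. Passing from layer $j$ to layer $j+1$ replaces the digit $Y_{t-j+1}$ with $X_j$, which is a bijection when the other digits are fixed. So every cell contains exactly one site. In a variable, that site has $X_j=z_j$, as required.

If $\kappa>2^t$, add the same $\kappa-2^t$ extra disjoint cells to every layer. ∎

### 3.2 Encoding Formulas as Labeled Points

We treat two settings together:

- **(A)** $d\ge4$ and $k\ge2$, with $\ell=t=1$ and $q$ arbitrary.
- **(B)** $d\ge8$ and $k\ge4$, with $\ell=2$, $q=1$, and $t=\lfloor\log_2\lfloor k/2\rfloor\rfloor$.

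Form $G=\lfloor d/(4\ell)\rfloor$ *groups*. Each has a *left* selector of width $\lfloor k/2\rfloor$ and a *right* selector of width $\lceil k/2\rceil$. A *level* consists of the $k$ cells, left and right, with a given group and layer number. There are $Gtk$ cells in total.

Let $V$ be the number of left variables. There are at least as many right variables, and $V\ge Gtk/8$. Hence

$$V=\Omega(dk)\ \text{ in (A)},\qquad V=\Omega(dk\log k)\ \text{ in (B)}.\tag{2}$$

A *literal* asserts that a variable lies in a nonempty interval of values. Its box is the union of the corresponding slots. A *clause* is the OR of a left literal and a right literal.

**Coordinates.** Our points will be vectors $x\in\mathbb R^d_{\ge0}$ and *directions* $\infty_1,\dots,\infty_d$. A pair $H=(w,\theta)$ *cuts* $x$ if $\langle w,x\rangle<\theta$, and cuts $\infty_i$ if $w_i<0$.

To realize these as ordinary points, map $x$ to $x/(1+\|x\|_1)$ and $\infty_i$ to $e_i$. Then $H$ cuts a point exactly when the function $y\mapsto\langle w,y\rangle-\theta(1-\sum_iy_i)$ is negative at its image. Every affine function has this form. So a member of $\mathcal H_{d,k}$ is a list of $k$ such pairs, which we call halfspaces, and it labels a point negative when one of them cuts it.

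Give each selector its own block of $2\ell$ coordinates. For a box $I=(a,b)$, put
$$\psi(I)=(8^{a_j},8^{-b_j})_{j\le\ell}.$$
For a box $I$ in a left selector and a box $I'$ in a right selector, let $[I,I']$ be the vector with $\psi(I)$ and $\psi(I')$ in the corresponding blocks and zeros elsewhere. Choose $M\ge4$ so that all cells lie in $[0,M]^\ell$, and let $Z=(M\vec1,-M\vec1)$. Both $Z$ and $Z^+$ are empty.

**The point set.** Let $\mathcal C$ be a list of clauses and let $\Phi\subseteq\mathcal C$. The labeled multiset $X(\Phi)$ contains the following points.

1. For each cell, a positive copy of each of the $4\ell$ directions of its group.
2. For each left cell $c$, the negative point $[c,Z]$, and the positive point $[W^+,Z^+]$ for each wall $W$ of $c$. Here $Z$ is placed in the right selector of the same group. Right cells are treated symmetrically.
3. For each clause of $\mathcal C$, on variables $c$ and $c'$, the positive points $[W^+,W'^+]$ for all sides $W$ of $c$ and $W'$ of $c'$.
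4. For each clause of $\Phi$, with literal boxes $I$ and $I'$, the negative point $[I,I']$.

Every negative point has a box that contains a site, and no positive point does, so the labels never conflict. Only item 4 depends on $\Phi$. Each cell contributes at most $q+13$ points, so

$$|X(\Phi)|\le112\,qV+17|\mathcal C|.\tag{3}$$

**Lemma 3.3.**

1. *If $\Phi$ is satisfiable, some member of $\mathcal H_{d,k}$ labels $X(\Phi)$ correctly.*
2. *Suppose some member of $\mathcal H_{d,k}$ makes $E$ errors on $X(\Phi)$, counted with multiplicity. Then there are an assignment and a set of at most $3E$ variables such that, among the clauses of $\Phi$ avoiding these variables, at most $E$ are violated.*

*Proof.* **Completeness.** Fix a satisfying assignment. In each selector, choose sites as in Definition 3.1 and number them. The $i$-th left halfspace has $\theta=5$ and zero weights outside the left blocks. In each left block its weights are $(8^{-z_j},8^{z_j})_{j\le\ell}$, where $z$ is the $i$-th site of that selector. Define the right halfspaces symmetrically. This gives $k$ halfspaces.

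For a left halfspace and $I=(a,b)$,
$$\langle w,[I,I']\rangle=\sum_{j\le\ell}\big(8^{a_j-z_j}+8^{z_j-b_j}\big).$$
This is at most 4 if $z\in I$, and at least 8 otherwise. So $[I,I']$ is cut by some halfspace exactly when $I$ or $I'$ contains a chosen site of its selector. No direction is cut. All labels are therefore correct.

**Soundness.** Fix $k$ halfspaces making $E$ errors. Call a group *good* if none of its directions is cut. In a good group all weights are nonnegative, and we use the following notions only in good groups.

Say that $H=(w,\theta)$ *touches* a box $I$ of a selector if $w_i\psi_i(I)<\theta$ for each coordinate $i$ of that selector's block. If $\theta\le0$, then $H$ touches nothing. Otherwise there are integers $\mathsf{lo}_j,\mathsf{hi}_j$, possibly infinite and depending on the selector, such that

$$H\text{ touches }(a,b)\iff a_j\le\mathsf{hi}_j\text{ and }b_j\ge\mathsf{lo}_j\text{ for all }j.\tag{4}$$

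Since $\psi(I^+)=\psi(I)/8$ and $[I,I']$ has at most 8 nonzero coordinates,

$$H\text{ cuts }[I,I']\ \Longrightarrow\ H\text{ touches }I\text{ and }I'\ \Longrightarrow\ H\text{ cuts }[I^+,I'^+].\tag{5}$$

Say that $H$ is *confined* to a cell if it touches the cell but none of its sides. Then $H$ is confined to at most one cell in each layer of each selector. Indeed, suppose it touches two such cells $(a,b)$ and $(a',b')$. Their interiors are disjoint, so we may assume $b_j\le a'_j$ for some $j$. Then $\mathsf{lo}_j\le b_j\le\mathsf{hi}_j$, so $H$ touches a side of the first cell.

*Owners.* Call a cell $c$ *owned* if all its points in items 1 and 2 are labeled correctly. At most $E$ cells are unowned. An owned cell lies in a good group, and we choose as its *owner* a halfspace that cuts its negative point.

By (5), the owner touches $c$, and it touches $Z$ in the opposite selector. By (5) again, it touches no wall of $c$, so it is confined to $c$. By (4), it touches every side in the opposite selector, so it is confined to no cell there. Thus $c$ is the only cell of its level to which its owner is confined.

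Consider a level of a good group with $u$ unowned cells. It has $k-u$ distinct owners. Each of the other $u$ halfspaces is confined to at most two cells of the level. Call a cell *spoiled* if it is unowned or if one of these other halfspaces is confined to it. There are at most $3E$ spoiled cells in total. The only halfspace confined to an unspoiled cell is its owner.

*The assignment.* The owner of an unspoiled variable touches it but touches none of its walls. By (4), there is a value $z\in\{0,\dots,q\}$ with
$$x_z\le\mathsf{hi}_1<x_{z+1}\qquad\text{and}\qquad\mathsf{lo}_1>x_z.$$
Assign $z$ to this variable, and assign spoiled variables arbitrarily. If the owner touches the box of a literal with values $\alpha,\dots,\beta$, then $x_\alpha\le\mathsf{hi}_1$ and $x_{\beta+1}\ge\mathsf{lo}_1$. Hence $\alpha\le z\le\beta$, and the literal is true.

Now take a clause of $\Phi$ on unspoiled variables $c,c'$ whose points in items 3 and 4 are all labeled correctly. The last condition excludes at most $E$ clauses. Some $H$ cuts its negative point, so $H$ touches both literal boxes and hence both cells. By (5) and item 3, $H$ cannot touch both a side of $c$ and a side of $c'$. So $H$ is confined to one of these cells, and is therefore its owner. The corresponding literal is true. ∎

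### 3.3 General Lower Bound

**Lemma 3.4.** *In either setting, if $\epsilon\le10^{-7}/q$, then $m(d,k,\epsilon)=\Omega\big(\frac V\epsilon\log(1+q)\big)$.*

*Proof.* Put $n=\max\{1,\lfloor V/257\rfloor\}$, so that $V\le514n$.

**Chains.** A *chain* consists of a left variable $r$, a right variable $r'$, and the clauses
$$r'\ge i\Rightarrow r\ge i\quad(1\le i\le q),\qquad\qquad r\ge i\Rightarrow r'\ge i+1\quad(1\le i<q).$$
The first $q$ clauses are its *links*. The chain is *intact* if all its clauses are in $\Phi$. It is *broken* if one link, chosen uniformly and independently, is omitted. Omitted links will be the only clauses in $\mathcal C\setminus\Phi$.

An intact chain forces $r'\ge1\Rightarrow r=q$, and it is satisfied by $r=r'=0$ and by $r=r'=q$. A chain broken at link $i$ is satisfied by $r'=i$ and $r=i-1$, which has $r'\ge1$ and $r<q$.

**The formulas.** Suppose first that $V\ge257$. Let $\Gamma$ be the multigraph formed by 64 independent uniform perfect matchings between $n$ left and $n$ right variables. Read each of these variables as a bit $y_u$, equal to 1 when its value is nonzero. For each edge $e=(u,v)$ and each $\alpha,\beta\in\{0,1\}$, introduce a new chain and the clauses
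$$y_u=\alpha\Rightarrow r'\ge1,\qquad r=q\Rightarrow y_v\ne\beta.$$
This uses $257n$ variables on each side. Given bits $b_e$, break the chain of $(e,\alpha,\beta)$ exactly when $\alpha\oplus\beta=b_e$. Then the clauses belonging to $e$ can be satisfied exactly when $y_u\oplus y_v=b_e$.

In the YES case, choose $y$ uniformly and set $b_e=y_u\oplus y_v$. Then $\Phi$ is satisfiable.

In the NO case, choose $b$ uniformly. By Hoeffding's inequality, every $y$ violates at least $16n$ of the $64n$ equations, except with probability $4^ne^{-8n}<0.01$. Each variable is involved in at most 64 edges, and each clause in one. So Lemma 3.3 shows that any member of $\mathcal H_{d,k}$ making $E$ errors has $64\cdot3E+E\ge16n$. In particular, $E\ge n/16$.

If $V<257$, use a single chain together with the requirements $r'\ge1$ and $r<q$. Each requirement is expressed by two clauses, obtained by adding the literal that the other variable is zero, or that it is nonzero. The chain is broken in the YES case and intact in the NO case. Then $\Phi$ is satisfiable in the YES case, and $E\ge1\ge n/16$ in the NO case.

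**The inputs.** In both constructions $|\mathcal C|\le768nq$, so (3) gives $|X(\mathcal C)|\le10^5nq$. Let $N=\lfloor n/(16\epsilon)\rfloor$, which exceeds this bound. Add $N-|X(\mathcal C)|$ positive copies of $\infty_1$ to $X(\Phi)$, and let $\mu$ be uniform on the resulting multiset. Its size is between $N/2$ and $N$.

YES inputs are labeled by a member of $\mathcal H_{d,k}$. NO inputs are $\epsilon$-far from the class with probability at least $0.99$.

**Indistinguishability.** Let $\lambda=\log(1+10^{-7}q)\ge10^{-7}\log(1+q)$. Suppose an observer knows $\mathcal C$ and sees each element of the multiset an independent $\mathsf{Poi}(\lambda)$ number of times. Only the counts of the links' negative points depend on $\Phi$.

Let $P_0$ and $P_1$ be the laws of these $q$ counts for an intact and a broken chain. The likelihood ratio $dP_1/dP_0$ is $e^\lambda/q$ times the number of zero counts. Its variance under $P_0$ is $(e^\lambda-1)/q=10^{-7}$. Therefore
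$$\delta:=\mathsf{dist}_{\mathsf{TV}}(P_0,P_1)<2\cdot10^{-4}.$$
This bounds the distance between the YES and NO observations when $V<257$.

For $V\ge257$, write $P_i=(1-\delta)P_*+\delta P_i'$. We can then generate the counts by flagging each chain independently with probability $\delta$, and consulting its state only if it is flagged. Call an edge *revealed* if one of its four chains is flagged. Edges are revealed independently, each with probability less than $10^{-3}$. If the revealed edges form a forest, their bits $b_e$ are independent and uniform in both cases.

To count cycles of length $2j$ in $\Gamma$, where $1\le j\le n$, fix a left vertex and follow a sequence of $2j$ matchings. Given that the first $2j-1$ steps form a path, the last step closes a cycle with probability at most $1/(n-j+1)\le j/n$. Each cycle arises in $2j$ ways, so the expected number of cycles is at most $64^{2j}$. The revealed edges therefore contain a cycle with probability at most $\sum_{j\ge1}0.064^{2j}<0.01$. So the YES and NO observations are again within TV distance $0.01$.

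**Conclusion.** Suppose a tester uses at most $\lambda N/1000$ examples. By Chebyshev's inequality, the observer has enough examples to simulate it with probability at least $0.99$. The observer then accepts with probability at least $2/3-0.01$ in the YES case and at most $1/3+0.02$ in the NO case. This is a contradiction. ∎

### 3.4 Applications

*Proof of Theorem 1.1.* Apply Lemma 3.4 and (2) in setting (A), with $q=\lfloor10^{-7}/\epsilon\rfloor$. This gives the first statement. For $d\ge8$ and $k\ge4$, setting (B) also gives $\Omega\big(\frac{dk}\epsilon\log k\big)$. For $k\le3$, we have $\log k\le\log(1/\epsilon)$. Together these bounds match (1). ∎

## 4 Part II: Two and Three Dimensions

Embedding the plane in $\mathbb R^3$ reduces Theorem 1.2 to the case $d=3$. Throughout this part, $\epsilon$ is fixed and $k\to\infty$. Bounded values of $k$ are covered by (1).

### 4.1 Preliminaries

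We now let $\mu$ be a distribution on *labeled* points, and write $\mathsf{err}(h)$ for the probability that $h$ disagrees with the label. Call $\mu$ *smooth* if its marginal on $\mathbb R^3$ has a density. Samples from a smooth distribution are almost surely in general position, which we assume below. The *order type* of a sequence of points records the orientation of each quadruple.

The following reduction is proved in Appendix A by symbolic perturbation [EM90].

**Proposition 4.1.** *Suppose an algorithm uses only the labels and order type of its examples. Suppose that, for every smooth $\mu$, it accepts with probability at least $0.9$ if some $h\in\mathcal H_{3,k}$ has $\mathsf{err}(h)=0$, and rejects with probability at least $0.9$ if every such $h$ has $\mathsf{err}(h)\ge\epsilon$. Then there is a tester for arbitrary inputs with the same sample complexity.*

Let $Q$ be a simplicial 3-polytope with $v$ vertices. Its *facet graph* joins facets that share an edge. This graph is planar and 3-regular, with $2v-4$ nodes.

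A point *sees* a facet $F$ if it lies in the open halfspace $F^\uparrow$ beyond $F$. The set $\mathsf{vis}_Q(x)$ of facets seen by $x$ is nonempty exactly when $x\notin Q$, and it is then connected in the facet graph. A *cut* of $Q$ is an open halfspace disjoint from $Q$.

**Lemma 4.2.** *Let $A_1,A_2,\dots$ be disjoint sets of facets with no edges between them, and let $B$ consist of the remaining facets.*

1. *Every $x\notin Q$ sees a facet of $B$ or has $\mathsf{vis}_Q(x)\subseteq A_i$ for some $i$.*
2. *If $\mathsf{vis}_Q(x)\subseteq A_i$ and $\mathsf{vis}_Q(y)\subseteq A_j$ with $i\ne j$, then no cut contains both $x$ and $y$.*

*Proof.* The first statement follows from connectivity. For the second, suppose a cut contains $x$ and $y$. Each $z$ on the segment $xy$ lies outside $Q$, and sees only facets seen by $x$ or $y$. By connectivity, $z$ sees facets of exactly one of $A_i$ and $A_j$. This partitions the segment into two nonempty relatively open sets, which is impossible. ∎

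### 4.2 Clusters and Their Costs

Fix a simplicial polytope $Q_0$ and a set $B$ of its facets. For each component $A$ of the facet graph with $B$ removed, define the *cluster*
$$X_A=\{\text{labeled points }x:\ \emptyset\ne\mathsf{vis}_{Q_0}(x)\subseteq A\}.$$
For finite $S\subseteq X_A$, let $Q(S)$ be the convex hull of $Q_0$ and the positive points of $S$.

The facets of $Q_0$ outside $A$ remain facets of $Q(S)$. Call the other facets of $Q(S)$ *free*. Points of $X_A$ see only free facets. By the formula $2v-4$, there are at most $|A|+2|S|$ free facets.

**Definition 4.3 (Cost).** Let $\mathsf{in}(S)$ be the number of negative points of $S$ in $Q(S)$. Let $\mathsf{cov}(S)$ be the least number of cuts of $Q(S)$ that cover the other negative points of $S$. Put $\mathsf{cost}_A(S)=\mathsf{in}(S)+\mathsf{cov}(S)$.

**Definition 4.4 (Configurations).** A *configuration system of order $s$* assigns a finite set $\mathcal K(\tau)$ of configurations to each $\tau\subseteq X_A$ with $|\tau|\le s$. Each configuration $c$ has a weight $g(c)\in[0,1]$ and a *conflict region* $K(c)\subseteq X_A$. We say $c\in\mathcal K(\tau)$ is *active in $S$* if $\tau\subseteq S$ and $S\setminus\tau$ avoids $K(c)$. We write $\Lambda_A(S)$ for the total weight of the active configurations.

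**Lemma 4.5.** *For every $\gamma>0$ there is an $s$, depending only on $\gamma$, such that every cluster has a configuration system of order $s$ with these properties:*

1. *$|\mathcal K(\tau)|\le2(|A|+2s)$ for all $\tau$;*
2. *at most $|A|+3|S|$ configurations are active in $S$;*
3. *$|\mathsf{cost}_A(S)-\Lambda_A(S)|\le2\gamma(|A|+3|S|)$.*

*The configurations, weights, and conflicts are determined by labels and order types.*

*Proof.* We use one type of configuration for each term of the cost.

**Points inside the hull.** Fix a vertex $p_0$ of $Q_0$. A configuration of the first type is a pair $(\tau,F)$ such that:

- $F$ is a free facet of $Q(\tau)$;
- $\tau$ consists of the vertices of $F$ outside $Q_0$ and one negative point in $\mathrm{conv}(\{p_0\}\cup F)$.

Its weight is 1, and it conflicts with the positive points that see $F$. It is active exactly when $\tau\subseteq S$ and $F$ is a facet of $Q(S)$.

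Each negative point in $Q(S)$ lies in $\mathrm{conv}(\{p_0\}\cup F)$ for exactly one facet $F$ of $Q(S)$. That facet is free, because the point is outside $Q_0$. So exactly $\mathsf{in}(S)\le|S|$ configurations of this type are active.

**A local formula for the cover.** Apply Lemma 2.3 to the graph induced on the free facets of $Q(S)$, and let $r$ be the resulting radius. A *boundary* facet is one with a neighbor in another part. For a part $\Pi$, let $\Pi^\circ$ be its non-boundary facets. Let $\mathsf{cov}(\Pi)$ be the least number of cuts covering the negative points $x\in S$ with $\emptyset\ne\mathsf{vis}_{Q(S)}(x)\subseteq\Pi^\circ$. The cuts $F^\uparrow$ show that $\mathsf{cov}(\Pi)\le|\Pi|$.

Lemma 4.2, applied to the sets $\Pi^\circ$, gives
$$\sum_\Pi\mathsf{cov}(\Pi)\le\mathsf{cov}(S)\le\sum_\Pi\mathsf{cov}(\Pi)+\#\{\text{boundary facets}\}.$$
For a free facet $F$, let $\Pi_F$ be its part and define $g(S,F)=\mathbb E[\mathsf{cov}(\Pi_F)/|\Pi_F|]\in[0,1]$. Taking expectations over the partition,

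$$0\le\mathsf{cov}(S)-\sum_{F\text{ free}}g(S,F)\le2\gamma(|A|+2|S|).\tag{6}$$

**Views.** Let $N_j$ be the ball of radius $j$ around $F$ in the full facet graph of $Q(S)$. Let $K(S,F)\subseteq X_A$ consist of

- the positive points that see a facet of $N_r$; and
- the negative points that see a facet of $N_{r-1}$ but no facet of $N_r\setminus N_{r-1}$.

By connectivity, the second condition says that $\emptyset\ne\mathsf{vis}_{Q(S)}(x)\subseteq N_{r-1}$. The *view* $\tau(S,F)$ consists of the points of $S$ that are vertices of facets in $N_r$, together with the negative points of $S$ in $K(S,F)$. Note that $S\setminus\tau(S,F)$ avoids $K(S,F)$.

**Claim.** *Suppose $S'\subseteq X_A$ contains $\tau(S,F)$ and has no other points in $K(S,F)$. Then $F$ is a free facet of $Q(S')$, with the same view, region $K$, and value $g$.*

*Proof of claim.* Each facet of $N_r$ has its vertices in $Q(S')$ and is seen by no vertex of $Q(S')$. So it is a facet of $Q(S')$. Each facet of $N_{r-1}$ has all three of its neighbors in $N_r$, so the ball around $F$ is unchanged. The region and view are then unchanged too.

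The ball determines the law of $\Pi_F$, and each possible part lies in $N_{r-1}$. The negative points that define $\mathsf{cov}(\Pi_F)$ therefore belong to the view. A set $Y$ of these points lies in one cut exactly when every point of $\mathrm{conv}(Y)$ sees a facet. Any such facet is seen by a point of $Y$, so the condition is
$$\mathrm{conv}(Y)\subseteq\bigcup_{F'\in\Pi_F}F'^{\uparrow}.$$
This condition is the same for $S$ and $S'$. ∎

A configuration of the second type is a pair $(\tau,F)$, where $|\tau|\le s$ and $F$ is a free facet of $Q(\tau)$ whose view is all of $\tau$. Its weight is $g(\tau,F)$ and its conflict region is $K(\tau,F)$. Apply the claim once from $S$ to a view, and once from $\tau$ to $S$. It shows that the active configurations correspond exactly to the free facets of $Q(S)$ with views of size at most $s$, and that their weights are $g(S,F)$.

**Large views.** Put $D=3^{r+1}$, so that $|N_r|\le D$. A view has at most $3D$ positive points, and each negative point belongs to at most $D$ views. With $s=\lceil3D+D/\gamma\rceil$, at most $\gamma|S|$ facets have views larger than $s$. Together with (6), this proves property 3. Properties 1 and 2 follow from the bound on the number of free facets.

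Finally, order types determine facets and visibility. They also determine Radon partitions, and hence whether the convex hulls of two sets intersect. These are the only geometric predicates used. ∎

### 4.3 Expectation of the Test Statistic

A region of mass $p$ is empty in a Poisson sample of rate $Lm$ with probability $e^{-Lmp}$. We estimate this from its count in a sample of rate $m$. The error must decay with $p$, because there are many more configurations with large conflict regions than with small ones.

**Lemma 4.6.** *For all $s$ and $\gamma>0$ there is a $\sigma\ge1$ such that, for every $L\ge2$, some sequence $a(0),a(1),\dots$ satisfies $|a(j)|\le e^{\sigma^2L}$ and*
$$\big|\mathbb E[a(\mathsf{Poi}(x))]-e^{-Lx}\big|\le\gamma(1+Lx)^{-s-1}\qquad\text{for all }x\ge0.$$

*Proof.* Let $\varphi$ be the density of $N(0,2)$, whose Fourier transform is $e^{-u^2}$. Let $\chi:\mathbb R\to[0,1]$ be smooth, even, supported on $[-1,1]$, and equal to 1 near zero. Define
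$$R(y)=\int\varphi(\xi)\,\chi(\xi/\sigma)\cos(\xi\sqrt y)\,d\xi.$$
As $\sigma\to\infty$, the function $\varphi(\xi)\chi(\xi/\sigma)$ converges to $\varphi$ in Schwartz space. The Fourier transform is continuous on that space. So for large enough $\sigma$,
$$|R(y)-e^{-y}|\le\gamma(1+2y)^{-s-1}\qquad\text{for all }y\ge0.$$

Expanding the cosine gives $R(y)=\sum_j\rho_jy^j$ with $|\rho_j|\le\sigma^{2j}/(2j)!$. Set $a(j)=j!\,\rho_j(L-1)^j$. Then
$$|a(j)|\le\frac{(\sigma^2L)^j}{j!}\le e^{\sigma^2L},\qquad\mathbb E[a(\mathsf{Poi}(x))]=e^{-x}R((L-1)x).$$
The error bound follows because $2(L-1)\ge L$. ∎

Let $n=Lm$, and let $S'$ and $S$ be Poisson samples of rates $m$ and $n$. Write $S'_A$ and $S_A$ for their intersections with $X_A$. The tester draws only $S'$; the sample $S$ appears only in the analysis.

**Definition 4.7 (Test Statistic).** Put $Y=\sum_AY_A$, where
$$Y_A=\sum_{\tau\subseteq S'_A,\ |\tau|\le s}L^{|\tau|}\sum_{c\in\mathcal K(\tau)}g(c)\;a\big(|(S'_A\setminus\tau)\cap K(c)|\big).$$

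**Lemma 4.8.** $\big|\mathbb E[Y_A]-\mathbb E[\mathsf{cost}_A(S_A)]\big|\le3\gamma\big(|A|+3n\mu(X_A)\big)$.

*Proof.* The Mecke formula [LP17] states that a Poisson sample $T$ of rate $\lambda$ satisfies, for bounded measurable $\phi$,
$$\mathbb E\sum_{\tau\subseteq T,\ |\tau|=j}\phi(\tau,T\setminus\tau)=\frac{\lambda^j}{j!}\int\mathbb E[\phi(\tau,T)]\,d\mu^j(\tau).$$
Write $p(c)=\mu(K(c))$. For a function $\phi$ of configurations, define
$$J_\lambda[\phi]=\sum_{j=0}^s\frac{\lambda^j}{j!}\int_{X_A^j}\ \sum_{c\in\mathcal K(\tau)}\phi(c)\,d\mu^j(\tau).$$
The formula gives
$$\mathbb E[Y_A]=J_n\big[g\cdot\mathbb E[a(\mathsf{Poi}(mp))]\big],\qquad\mathbb E[\Lambda_A(S_A)]=J_n[g\,e^{-np}].$$
Also, $J_\lambda[e^{-\lambda p}]$ is the expected number of active configurations at rate $\lambda$. By Lemma 4.5, it is at most $|A|+3\lambda\mu(X_A)$.

For $j\le s$ and $y\ge0$,
$$(1+y)^{-s-1}\le j!\,(1+y)^{-j-1}=\int_0^\infty u^je^{-u}e^{-uy}\,du.$$
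Combining this with Lemma 4.6,
$$\big|\mathbb E[Y_A]-\mathbb E[\Lambda_A(S_A)]\big|\le\gamma J_n[(1+np)^{-s-1}]\le\gamma\int_0^\infty e^{-u}J_{un}[e^{-unp}]\,du\le\gamma\big(|A|+3n\mu(X_A)\big).$$
Property 3 of Lemma 4.5 completes the proof. ∎

### 4.4 Concentration of the Test Statistic

We now fix the parameters. For a large absolute constant $C$, put
$$n=\frac{Ck}{\epsilon^2},\qquad\gamma=\frac{\epsilon^3}{240C},\qquad m=\Big\lceil\frac{8\sigma^2n}{\log k}\Big\rceil,\qquad L=\frac nm.$$
Here $s$ comes from Lemma 4.5 and $\sigma$ from Lemma 4.6, and both depend only on $\epsilon$. For large $k$, we have $L\ge2$ and $e^{\sigma^2L}\le k^{1/8}$.

**Lemma 4.9.** *Suppose $Q_0$ has at most $m$ vertices, and every cluster satisfies $|A|\le\log^4m$ and $m\mu(X_A)\le2\log^7m$. Then $\mathrm{Var}[Y]\le k^{5/4+o(1)}$.*

*Proof.* By Lemmas 4.5 and 4.6,
$$|Y_A|\le2(|A|+2s)\,(|S'_A|+1)^s\,L^s\,k^{1/8}.$$
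The variable $|S'_A|$ is Poisson with mean at most $2\log^7m$, so $\mathbb E[Y_A^2]\le k^{1/4+o(1)}$. There are at most $2m$ clusters. They are disjoint, so the variables $Y_A$ are independent. ∎

### 4.5 Correctness of the Tester

**Algorithm 1.**

1. Draw $m$ examples. If fewer than four are positive, **accept**. Otherwise let $Q_0$ be the convex hull of the positive ones.
2. Using Fact 2.2, choose a set $B$ of $O(m/\log^2m)$ facets whose removal leaves components of size at most $\log^4m$.
3. Draw $m$ more examples. If a negative one lies in $Q_0$, **reject**. For each cluster $X_A$ containing more than $\log^7m$ of these examples, move all facets of $A$ into $B$.
4. Draw a Poisson sample $S'$ of rate $m$, stopping and accepting if its size would exceed $2m$. Compute $Y$ over the remaining clusters. **Accept** if $Y\le(1+\epsilon/10)k$, and otherwise **reject**.

*Proof of Theorem 1.2.* The algorithm uses at most $4m=O_\epsilon(k/\log k)$ examples, and it depends only on their labels and order type. By Proposition 4.1, it suffices to analyze smooth $\mu$. The cutoff in step 4 has probability $o(1)$, so we ignore it.

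**The clustering.** Step 3 removes at most $m/\log^7m$ clusters, so we still have $|B|=O(m/\log^2m)$. Except with probability $o(1)$, if the algorithm reaches step 4 then:

- Every remaining cluster has $m\mu(X_A)\le2\log^7m$, by the Chernoff and union bounds.
- The negative points in $Q_0$ have mass at most $m^{-1/2}$, since step 3 did not reject.
- The positive points that see a facet of $B$ have mass $O(1/\log m)$. Indeed, each $F^\uparrow$ contains no positive example from step 1, so its positive mass is $O(\log m/m)$ by Fact 2.1.

Fix an outcome with these properties, and put $T=\sum_A\mathsf{cost}_A(S_A)$. Since $\sum_A|A|\le2m\le n$, Lemma 4.8 gives
$$|\mathbb E[Y]-\mathbb E[T]|\le12\gamma n=\epsilon k/20.$$
By Lemma 4.9 and Chebyshev's inequality, $Y=\mathbb E[Y]\pm o(k)$ with probability $1-o(1)$. So it suffices to show that $\mathbb E[T]\le k$ in the first case below, and that $\mathbb E[T]\ge(1+\epsilon/5)k$ in the second.

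**Completeness.** Suppose some intersection $P$ of $k$ halfspaces has error zero. Then $Q_0$ and every $Q(S_A)$ lie in $P$. So step 3 does not reject, and $\mathsf{in}(S_A)=0$.

The complements of the $k$ halfspaces are cuts of all these hulls, and they cover the negative points. By Lemma 4.2, each of them meets at most one cluster. Hence $T\le k$.

**Soundness.** Suppose every member of $\mathcal H_{3,k}$ has error at least $\epsilon$. The empty set belongs to the class, so the positive mass is at least $\epsilon$, and step 1 accepts with probability $o(1)$.

The class $\mathcal H_{3,2k}$ has VC dimension at most $8k$ [DG95]. By Fact 2.1 and the mass bounds above, the following hold with probability $1-o(1)$:

- every $h\in\mathcal H_{3,2k}$ makes at least $n(\mathsf{err}(h)-\epsilon/10)$ errors on $S$;
- at most $\epsilon n/10$ points of $S$ are negative points in $Q_0$ or positive points that see a facet of $B$.

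Assume these hold, and suppose for contradiction that $T\le(1+\epsilon/4)k$. Take an optimal family of cuts for each cluster, together with the halfspaces $F^\uparrow$ for $F\in B$. Let $h$ be the indicator of the complement of their union. For large $k$, it is an intersection of $j\le(1+\epsilon/3)k$ halfspaces.

A cut chosen for $X_A$ contains a point of $X_A$ and avoids $Q(S_A)$. By Lemma 4.2, it also avoids every other cluster. The halfspaces $F^\uparrow$ with $F\in B$ avoid $Q_0$ and all clusters. So $h$ errs only on the exceptional points above and on the points counted by $\mathsf{in}(S_A)$. These number at most $\epsilon n/10+2k\le\epsilon n/5$, which gives $\mathsf{err}(h)\le3\epsilon/10$.

If $j>k$, charge each point excluded by $h$ to the first halfspace that excludes it. Delete the $j-k$ halfspaces with the least charged mass. This changes $h$ on mass at most $(j-k)/j\le\epsilon/3$. In either case we obtain a member of $\mathcal H_{3,k}$ with error less than $\epsilon$, a contradiction.

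Thus $T>(1+\epsilon/4)k$ with probability $1-o(1)$. Since $T\ge0$, we get $\mathbb E[T]\ge(1+\epsilon/5)k$ for large $k$. ∎

## A Deferred Proofs

*Proof of Lemma 2.3.* By Fact 2.2, there is a $t$ such that every planar graph on $N$ nodes with maximum degree at most 3 can be partitioned into connected parts of size at most $t$, with at most $\gamma N/8$ edges between parts.

Call a connected set $U$ of at most $t$ nodes *loose* if at most $\gamma|U|/2$ edges leave it. The boundary sizes of the parts sum to at most $\gamma N/4$, so at least half of the nodes lie in loose sets.

Proceed in rounds. In each round, every loose set of the current graph draws an independent uniform priority. A set whose priority exceeds those of all other loose sets meeting it becomes a part and is deleted. Each loose set meets at most $K=K(t)$ loose sets, so a round deletes at least a $1/(2K)$ fraction of the nodes in expectation.

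After $R=R(\gamma)$ rounds, at most $\gamma|V(G)|/6$ nodes remain in expectation. Make each of them a singleton part. The deleted sets account for at most $\gamma|V(G)|/2$ crossing edges, and the singletons for at most the same number in expectation. The part containing a node depends only on the graph and priorities within distance $3tR$ of it, so we may take $r=3tR+1$. ∎

*Proof of Proposition 4.1.* Replace each example $x_i$ by $x_i+\delta\xi_i$ and keep its label, where the $\xi_i$ are independent and uniform in the unit ball. This gives examples from a smooth distribution $\mu_\delta$.

Each orientation determinant is a polynomial in $\delta$ whose cubic coefficient is almost surely nonzero. So the order type stabilizes as $\delta\downarrow0$. The new tester runs the given algorithm on this limiting order type. By bounded convergence, its acceptance probability is the limit of the acceptance probabilities on $\mu_\delta$.

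Suppose the input is $\epsilon$-far from $\mathcal H_{3,k}$. The error of any $h\in\mathcal H_{3,k}$ under $\mu_\delta$ is an average of errors of translates of $h$ under $\mu$, so it is at least $\epsilon$. The tester therefore rejects with probability at least $0.9$.

Suppose instead that $f\in\mathcal H_{3,k}$. Move each bounding hyperplane outward by $\delta$ to obtain $h_\delta$. This function is correct on all perturbed positive points. The halfspaces are closed, so each negative point violates one of them by a positive margin. The error of $h_\delta$ under $\mu_\delta$ therefore tends to zero. Relabeling $\mu_\delta$ by $h_\delta$ gives a smooth distribution with error zero, at vanishing TV distance from $\mu_\delta$. So the tester accepts with probability at least $0.9$. ∎
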